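\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ut}{\underline t}
\newcommand{\ua}{\underline \alpha}

{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
}

\begin{document}

\title[Indecomposable polynomials on a generic line]{A short proof of the specialization theorem for indecomposable polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bodin, Ch\`eze and D\`ebes proved that an indecomposable polynomial $f$ in several variables, over a field of characteristic $p=0$ or $p>\deg(f)$, stays indecomposable on a generic line. We give a short self-contained proof of their theorem: one differentiates a supposed decomposition and compares degrees. The argument treats any number of variables at once, and it improves their bound on the degree of the exceptional set.
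\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $k$ be a field. Call a non-constant polynomial over $k$ in at least two variables {\it decomposable} if it equals $u(g)$, where $u\in k[y]$ has degree $\geq 2$ and $g$ is a polynomial over $k$ in the same variables. In one variable, one also requires $\deg(g)\geq 2$. The other non-constant polynomials are {\it indecomposable}.

The subject of this note is the restriction of an indecomposable polynomial to a line. Let $\ut=(t_1,\ldots,t_r)$ and $\ua=(\alpha_1,\ldots,\alpha_r)$ be tuples of indeterminates, with $r\geq 1$, and write $\ut+\ua x$ for $(t_1+\alpha_1x,\ldots,t_r+\alpha_rx)$. We give a new proof of the main result of Bodin, Ch\`eze and D\`ebes \cite[theorem 1.2]{BCD}.

\begin{theorem} \label{th:main}
Suppose that $f(\ut,x)$ has degree $d$ and is indecomposable in $k[\ut,x]$, and that the characteristic $p$ of $k$ satisfies $p=0$ or $p>d$.
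\vskip 1mm

\noindent
{\rm (a)} The polynomial $f(\ut+\ua x,x)$ is indecomposable in $\overline{k(\ua,\ut)}[x]$.
\vskip 1mm

\noindent
{\rm (b)} For every $\ua^\ast$ in some non-empty Zariski open subset of $\overline k^{r}$, the polynomial $f(\ut+\ua^\ast x,x)$ is indecomposable in $\overline{k(\ut)}[x]$.
\vskip 1mm

\noindent
{\rm (c)} For every $(\ua^\ast,\ut^\ast)$ in some non-empty Zariski open subset of $\overline k^{2r}$, the polynomial $f(\ut^\ast+\ua^\ast x,x)$ is indecomposable in $\overline k[x]$.
\end{theorem}

Some hypothesis on $p$ is needed, in view of the example $x^{p^2}+x^p+t$ of \cite[remark 4.3]{BCD}. We obtain (b) and (c) through the following explicit consequence of (a), where $\sigma_0(d)$ is the number of divisors of $d$.

\begin{corollary} \label{cor:explicit}
Under the same hypotheses, there is a non-zero polynomial $\Delta\in k[\ua,\ut]$ of total degree at most $\sigma_0(d)\,d^2$ with this property: if $\Omega$ is a field containing $k$ and $(\ua^\ast,\ut^\ast)\in\Omega^{2r}$ is not a zero of $\Delta$, then $f(\ut^\ast+\ua^\ast x,x)$ has degree $d$ and is indecomposable in $\Omega[x]$.
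\end{corollary}

The corresponding bound in \cite[\S 4.3]{BCD}, given for $r=1$, is $\sigma_1(d)\,d^2+2\sigma_0(d)\,d$, where $\sigma_1(d)$ is the sum of the divisors of $d$.

The original proof of (a) passes to $\overline k$ by a theorem of Bodin, D\`ebes and Najib \cite{BDN}, and reduces to $r=1$ by the irreducibility of the generic fiber of $f$ and the Matsusaka-Zariski theorem. It then works with the roots of $q=f(t+\alpha x,x)$. These are made simple, expanded in power series and grouped into blocks, whose power sums are compared by means of Newton's identities and of Burgers' equation. The use of this equation is credited there to Wood \cite{Wo} and to Galligo and Lecerf.

Our proof needs none of these steps. We keep only the identity
\begin{equation} \label{eq:transport}
\frac{\partial q}{\partial \alpha_i} = x\,\frac{\partial q}{\partial t_i}
\qquad \text{for } q=f(\ut+\ua x,x), \quad i=1,\ldots,r,
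\end{equation}
which is the chain rule, and from which Burgers' equation is derived in \cite[lemma 4.4]{BCD}. When a normalized decomposition is substituted in \eqref{eq:transport}, one finds that $u'(g)$ divides a polynomial of smaller degree, and this forces $u$ to be independent of $\ut$ (lemma \ref{lem:key}).

The closest later work that we know of is by Bartoli and Giannoni \cite[\S 5]{BG}. They also use the operator $\partial_\alpha-x\partial_t$ together with normalized decompositions, to show that certain exceptional types of decomposition along a moving line only occur for polynomials in one linear form, up to an affine term. Thus neither the operator nor the normalization is new. Our contribution is the degree comparison of lemma \ref{lem:key}, for an arbitrary outer polynomial $u$, and the resulting proof of theorem \ref{th:main}. No result from the literature is used without proof.


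\section{Preliminaries}
\label{sec:prelim}

Fix integers $m,e\geq 2$ with $m\neq 0$ in $k$, and set $d=me$. Consider a field $\Omega$ containing $k$ and a monic polynomial
$$P=x^d+a_1x^{d-1}+\cdots+a_d\in\Omega[x], \qquad \underline a=(a_1,\ldots,a_d).$$
We say that $P$ is {\it $m$-decomposable} in $\Omega[x]$ if $P=u(g)$ with $u\in\Omega[y]$ of degree $m$ and $g\in\Omega[x]$ of degree $e$. One may then replace $g$ by $\mu g+\nu$ and $u(y)$ by $u((y-\nu)/\mu)$, for any $\mu,\nu\in\Omega$ with $\mu\neq0$. Choose $\mu$ to make $g$ monic, and hence $u$ too. Since $m\neq 0$ in $k$, one can next choose $\nu$ to remove the term of degree $m-1$ of $u$. This gives a {\it normalized} decomposition:
\begin{equation} \label{eq:normal}
g=x^e+b_1x^{e-1}+\cdots+b_e, \qquad u=y^m+c_2y^{m-2}+\cdots+c_m.
\end{equation}

The next lemma is well known. It underlies the algorithm of Kozen and Landau \cite{KL}; see \cite{Bo} for the normalization \eqref{eq:normal}, and \cite[lemma 2.2]{BCD} or \cite[\S 2]{GM} for the weights. We include its proof.

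\begin{lemma} \label{lem:dec}
Give the indeterminate $z_i$ the weight $i$. There are weighted homogeneous polynomials $B_i$ $(1\leq i\leq e)$, $C_j$ $(2\leq j\leq m)$ and $H_i$ $(1\leq i\leq d)$ in $k[z_1,\ldots,z_d]$, possibly zero, of respective weights $i$, $je$ and $i$, such that for all $\Omega$ and $P$ as above:
\begin{enumerate}
\item[(i)] every normalized decomposition $P=u(g)$ has $b_i=B_i(\underline a)$ and $c_j=C_j(\underline a)$;
\item[(ii)] $P$ is $m$-decomposable in $\Omega[x]$ if and only if $H_i(\underline a)=0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $x$, $b_i$, $c_j$ as indeterminates of weights $1$, $i$, $je$. Then $u(g)=g^m+\sum_j c_jg^{m-j}$ is homogeneous of weight $d$, so its coefficient of $x^{d-i}$ is homogeneous of weight $i$. The unknowns $b_1,\ldots,b_e,c_2,\ldots,c_m$ have distinct weights. Hence $P=u(g)$ implies weighted homogeneous equations
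\begin{align*}
a_i &= m\,b_i + (\text{a polynomial in the unknowns of weight} <i), && 1\leq i\leq e,\\
a_{je} &= c_j + (\text{a polynomial in the unknowns of weight} <je), && 2\leq j\leq m.
\end{align*}
Solving them in order of increasing weight gives (i). For (ii), let $G$ and $U$ be the polynomials \eqref{eq:normal} with coefficients $B_i$ and $C_j$, and let $H_i$ be $z_i$ minus the coefficient of $x^{d-i}$ in $U(G)$. The $H_i$ all vanish at $\underline a$ exactly when the only candidate allowed by (i) is a decomposition of $P$.
\end{proof}


\section{Proof of theorem \ref{th:main}}
\label{sec:proof}

\subsection{The main lemma}
Derivations of a field $K$ act on $K[x]$ and on $K[y]$ coefficient by coefficient. We write $u'$ for $du/dy$.

\begin{lemma} \label{lem:key}
Let $\partial$ and $\delta$ be derivations of a field $K$. Let $g\in K[x]$ and $u\in K[y]$ be as in \eqref{eq:normal}, with $m,e\geq 2$ and $m\neq 0$ in $K$. Let $q=A\,u(g)$, where $A\in K$ is non-zero and $\partial A=0$. If $\delta q=x\,\partial q$, then $\partial u=0$.
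\end{lemma}

\begin{proof}
The operator $D=\delta-x\partial$ is a derivation of $K[x]$, and $Dq=0$. With $\lambda=\delta A/(mA)$, the equation $Dq/A=0$ reads
$$m\lambda\,u(g)+u'(g)\,Dg+(\delta u)(g)-x\,(\partial u)(g)=0.$$
Setting $v=\delta u+\lambda\,(mu-yu')\in K[y]$, we rewrite it as
\begin{equation} \label{eq:key}
u'(g)\,(Dg+\lambda g)=x\,(\partial u)(g)-v(g).
\end{equation}
As $u$ is monic with no term of degree $m-1$, both $\partial u$ and $v$ have degree at most $m-2$. So the degree in $x$ of the right-hand side of \eqref{eq:key} is at most
$$(m-2)e+1<(m-1)e=\deg u'(g).$$
Being a multiple of $u'(g)$, this right-hand side is zero: $x\,(\partial u)(g)=v(g)$. If $\partial u$ were non-zero, the degree of this polynomial would be congruent both to $1$ and to $0$ modulo $e$, which is impossible since $e\geq 2$.
\end{proof}

\subsection{Proof of assertion (a)}
Write
$$q=f(\ut+\ua x,x)=A_0x^d+A_1x^{d-1}+\cdots+A_d, \qquad A_i\in k[\ua,\ut].$$
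Here $A_0=f_d(\ua,1)$, where $f_d$ is the leading form of $f$, so $A_0$ is a non-zero element of $k[\ua]$ of degree at most $d$. The total degree of $q$ in $(\ut,x)$ is $d$, so $\deg_{\ut}A_i\leq i$. Set $R=k[\ua,1/A_0]$ and $a_i=A_i/A_0\in R[\ut]$.

Suppose that $q$ is decomposable in $\overline{k(\ua,\ut)}[x]$, with components of degrees $m,e\geq 2$. By the hypothesis on $p$, the integers $1,\ldots,d$ are non-zero in $k$. In particular so is $m$, and $q=A_0\,u(g)$ with $u$ and $g$ as in \eqref{eq:normal}. Lemma \ref{lem:dec} (i), applied to $P=q/A_0$, shows that
$$b_i,c_j\in R[\ut] \qquad\text{and}\qquad \deg_{\ut}c_j\leq je\leq d.$$
By \eqref{eq:transport}, lemma \ref{lem:key} applies with $K=k(\ua,\ut)$, $\partial=\partial/\partial t_i$ and $\delta=\partial/\partial\alpha_i$, for each $i=1,\ldots,r$. Thus $\partial c_j/\partial t_i=0$ for all $i$ and $j$. Since $\deg_{\ut}c_j\leq d$ and $1,\ldots,d$ are non-zero in $k$, no $t_i$ occurs in $c_j$. In other words $u\in R[y]$.

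The field $k$ has more than $d$ elements and $\deg A_0\leq d$, so $A_0(\ua^\ast)\neq 0$ for some $\ua^\ast\in k^r$. Applying the morphism $R\to k$, $\ua\mapsto\ua^\ast$, to $q=A_0\,u(g)$ gives
$$f(\ut+\ua^\ast x,x)=A_0(\ua^\ast)\,u^\ast(g^\ast(\ut,x)),$$
with $u^\ast\in k[y]$ monic of degree $m\geq 2$ and $g^\ast\in k[\ut,x]$. On replacing $\ut$ by $\ut-\ua^\ast x$ we get a decomposition of $f$ in $k[\ut,x]$, a contradiction. \qed

\subsection{Explicit version and assertions (b), (c)}
This last step is a Bertini-Noether argument, along the lines of \cite[proposition 2.3]{BCD}. We keep the notation $q$, $A_i$, $a_i$.

\begin{proof}[Proof of corollary \ref{cor:explicit}]
Let $m$ be a divisor of $d$ with $1<m<d$. By (a) and lemma \ref{lem:dec} (ii), one of the polynomials $H_i$ attached to $m$, say $H^{(m)}$, does not vanish at $(a_1,\ldots,a_d)$. Its weight, and therefore its degree, is at most $d$. Hence
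$$\Delta_m=A_0^d\,H^{(m)}(A_1/A_0,\ldots,A_d/A_0)$$
is a non-zero element of $k[\ua,\ut]$, given by a form of degree $d$ in $A_0,\ldots,A_d$. Each $A_i$ has total degree at most $d$ in $(\ua,\ut)$, so $\deg\Delta_m\leq d^2$. The product
$$\Delta=A_0\prod_{m\mid d,\ 1<m<d}\Delta_m$$
is then non-zero, of degree at most $\sigma_0(d)\,d^2$. If $\Delta(\ua^\ast,\ut^\ast)\neq 0$, the polynomial $f(\ut^\ast+\ua^\ast x,x)/A_0(\ua^\ast)$ is monic of degree $d$, and no $H^{(m)}$ vanishes at its coefficients. By lemma \ref{lem:dec} (ii) it is indecomposable in $\Omega[x]$.
\end{proof}

Assertion (c) is the case $\Omega=\overline k$ of the corollary. For (b), take $\Omega=\overline{k(\ut)}$ and $\ut^\ast=\ut$, and choose a non-zero coefficient $E\in k[\ua]$ of $\Delta$ viewed as a polynomial in $\ut$. Then $\Delta(\ua^\ast,\ut)\neq 0$ for every $\ua^\ast\in\overline k^r$ with $E(\ua^\ast)\neq0$. This completes the proof of theorem \ref{th:main}. \qed


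\end{document}
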